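\documentclass[12pt]{article}
\usepackage{amsmath, amsfonts, amssymb, amsthm, a4wide}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\kk}{\Bbbk}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\ee}{\mathsf{e}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\title{Reduced parabolic presentations of the super Yangian $Y(\gl_{M|N})$ over commutative rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
For every composition, every 01-sequence and every commutative ground ring, with one exception in rank one, the $E$--$E$ and $F$--$F$ relations in the parabolic presentation of $Y(\gl_{M|N})$ are reduced to a finite list. For $M+N\ge4$ the list consists of Serre relations of $\gl_{M|N}$ itself. Apart from the relations describing the Levi subalgebra and its action, every relation of the new presentation is shown to be necessary.
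\end{abstract}

\tableofcontents

\section{Introduction}

The Yangian $Y(\gl_N)$ has two classical descriptions, the RTT presentation and the presentation of Drinfeld \cite{Dr}. Brundan and Kleshchev \cite{BK} interpolated between them by a family of parabolic presentations, one for each composition of $N$. The generators, called $D$'s, $E$'s and $F$'s, come from a block Gauss decomposition of the generating matrix.

For the super Yangian $Y(\gl_{M|N})$ of Nazarov \cite{Na}, a Drinfeld presentation is due to Gow \cite{Go}. Peng \cite{P1} obtained parabolic presentations for the standard 01-sequence and blocks of constant parity. He removed both restrictions in \cite{P2}, see also \cite{Ts}, and applied the result to finite $W$-superalgebras in \cite{P3}. Following \cite{BT} and \cite{CH1}, Hu \cite{Hu} extended \cite{P2} to algebraically closed fields of positive characteristic, with additional Serre relations that are needed in characteristic $2$. These presentations have three parts. The $D$--$D$, $D$--$E$ and $D$--$F$ relations describe the Levi subalgebra and its action; we call them the \emph{Levi relations}. Next come the $E$--$F$ relations. The last and longest part consists of infinite families of quadratic, cubic and quartic relations among the $E$'s and among the $F$'s.

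In this article we determine how much of the second and third parts is needed. The composition, the 01-sequence and the commutative ground ring $\kk$ are all arbitrary. Theorem~\ref{main} says that for $M+N\ge4$ the entire third part, quadratic relations included, can be replaced by finitely many Serre relations of the Lie superalgebra $\gl_{M|N}$. These involve only generators with superscript $(1)$. The second part shrinks to one series for each pair of adjacent blocks, together with finitely many further relations. The theorem also gives the modifications required when $M+N\le3$.

Theorem~\ref{sharp} says that none of the relations retained from these two parts can be omitted. It also shows that the only case in which our list is infinite, namely the composition $(1,1)$ with $2\notin\kk^\times$, admits no finite list. Theorem~\ref{degree} gives the least degree in the $E$'s of any system of defining relations. In particular, no cubic or quartic relation is needed if all interior blocks have size at least two. We keep the Levi relations unchanged, and we make no claim of minimality for them.

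Some of the ideas have a history. Raising the superscripts in a Serre relation by means of the Cartan currents goes back to Levendorskii \cite{Le}. It underlies the minimalistic presentations over $\mathbb C$ in \cite{GNW} and \cite{Ue}, which have fewer generators than ours but retain quadratic relations involving the second modes of the raising currents. The closest precedent for Theorem~\ref{main} is due to Damiani \cite[\S11]{Da}. She showed that in the Drinfeld realization of a quantum affine algebra over $\mathbb C(q)$ of rank at least two, the other relations among the raising currents follow from the Serre relations. Our Lemma~\ref{descent} is an integral super version of this phenomenon. We combine it with the filtration argument of \cite{BK}. Necessity is proved by constructing, for each relation, an algebra or a module in which that relation alone fails. The spectral parameters in some of these modules are suggested by the wheel conditions for shuffle algebras, see \cite{Ts}.

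Section 2 establishes the PBW theorem over $\kk$, and Section 3 introduces the parabolic generators. The few relations that must be computed are derived in Section 4 from the cases of two and three blocks. The three theorems are stated in Section 5. The first is proved in Section 6, and the other two in Sections 7 and 8.

\section{The super Yangian over a commutative ring}

Let $\kk$ be a nonzero commutative ring. Fix a sequence $|1|,\dots,|M+N|$ of $M$ zeros and $N$ ones, and put
\[
\ell=M+N-1,\qquad \sigma_i=(-1)^{|i|},\qquad \sigma_{ijh}=(-1)^{|i||j|+|i||h|+|j||h|}.
\]
Brackets are supercommutators. The super Yangian $Y=Y_\kk(\gl_{M|N})$ is the $\kk$-superalgebra with generators $t_{ij}^{(r)}$, $r\ge1$, of parity $|i|+|j|$, and relations
\begin{equation}\label{rtt}
(u-v)[t_{ij}(u),t_{hk}(v)]=\sigma_{ijh}\big(t_{hj}(u)t_{ik}(v)-t_{hj}(v)t_{ik}(u)\big),
\end{equation}
where $t_{ij}(u)=\delta_{ij}+\sum_{r\ge1}t_{ij}^{(r)}u^{-r}$. This is the definition used in \cite{P2,Hu}. If $2=0$ in $\kk$ it gives the ordinary Yangian of $\gl_{M+N}$; the different algebra of \cite{CH2} is not considered here. The coefficient of $u^0$ in (\ref{rtt}) is
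\begin{equation}\label{levelone}
[t_{ij}^{(1)},t_{hk}(v)]=\sigma_{ijh}\big(\delta_{hj}t_{ik}(v)-\delta_{ik}t_{hj}(v)\big).
\end{equation}

Let $\alpha_1,\dots,\alpha_\ell$ be the simple roots; $\alpha_i$ has parity $|i|+|i+1|$. We grade $Y$ by \emph{weights}: for $i\le j$, the elements $t_{ij}^{(r)}$ and $t_{ji}^{(r)}$ have weights $\pm(\alpha_i+\dots+\alpha_{j-1})$. Weights are ordered coefficientwise. Since $\sigma_{ijh}\sigma_{ijk}=(-1)^{(|i|+|j|)(|h|+|k|)}$, there is an anti-automorphism $\tau$ of $Y$ with $\tau(t_{ij}^{(r)})=t_{ji}^{(r)}$ and $\tau(xy)=\tau(y)\tau(x)$, without signs.

Let $\ee_{ij}$ be the matrix units of $\g=\gl_{M|N}(\kk)$. We identify a matrix $X$ whose entries $X_{ij}$ have parity $|i|+|j|$ with the even element $\sum(-1)^{|i||j|+|j|}\ee_{ij}\otimes X_{ij}$. This respects matrix products. In the tensor square of $\kk^{M|N}$, let $X^{[1]},X^{[2]}$ be the two copies of $X$, and let $P=\sum\sigma_j\ee_{ij}\otimes\ee_{ji}$ be the graded flip. Normalize entries so that $(X^{[1]}W^{[2]})_{ij,hk}=X_{ij}W_{hk}$. Then
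\begin{equation}\label{dict}
\begin{gathered}
[X^{[1]},W^{[2]}]_{ij,hk}=[X_{ij},W_{hk}],\\
(PZ)_{ij,hk}=\sigma_{ijh}Z_{hj,ik},\qquad (ZP)_{ij,hk}=\sigma_{jhk}Z_{ik,hj}.
\end{gathered}
\end{equation}
For $T(u)=(t_{ij}(u))$, relation (\ref{rtt}) becomes
\begin{equation}\label{RTT}
(u-v-P)\,T^{[1]}(u)T^{[2]}(v)=T^{[2]}(v)T^{[1]}(u)\,(u-v-P).
\end{equation}
A prime on a matrix denotes its inverse. Multiplying by $T^{\prime[2]}(v)$ on both sides gives
\begin{equation}\label{inv}
(u-v)[T^{[1]}(u),T^{\prime[2]}(v)]=\big(T(u)T'(v)\big)^{[1]}P-\big(T'(v)T(u)\big)^{[2]}P.
\end{equation}

The loop filtration of $Y$ is defined by $\deg t_{ij}^{(r)}=r-1$. Let $U(\g[t])$ be the quotient of the tensor algebra of $\g[t]$ by the elements $xy-(-1)^{|x||y|}yx-[x,y]$. Order the basis $\{\ee_{ij}t^r\}$, and call an ordered monomial \emph{singular} if some odd factor is repeated, and \emph{regular} otherwise.

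We use two known facts. The map (\ref{pbwmap}) below is an isomorphism over $\mathbb C$, by \cite[Corollary 1]{Go} and \cite[\S2]{P2}. It is also an isomorphism for the ordinary Yangian over $\overline{\mathbb F}_2$, by \cite[Lemma 4.2]{BT}.

\begin{proposition}\label{pbw}
For every $\kk$ there is an isomorphism
\begin{equation}\label{pbwmap}
U(\g[t])\longrightarrow\gr Y,\qquad \ee_{ij}t^r\longmapsto\sigma_i\gr_rt_{ij}^{(r+1)}.
\end{equation}
As a $\kk$-module, $U(\g[t])$ is the direct sum of a copy of $\kk$ for each regular monomial and a copy of $\kk/2\kk$ for each singular monomial.
\end{proposition}

\begin{proof}
By (\ref{rtt}) the map is well defined and onto. Ordered monomials span $U(\g[t])$, and singular ones are killed by $2$. Let $\kk=\mathbb Z$, and suppose that a combination of ordered monomials vanishes in $\gr Y$. Passing to $\mathbb C$ shows that its regular coefficients are zero. Passing to $\overline{\mathbb F}_2$ shows that its singular coefficients are even. This proves both assertions over $\mathbb Z$.

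To change the base ring it suffices to split the filtration of $Y_{\mathbb Z}$ as a filtration of abelian groups. So we must lift each singular monomial to an element killed by $2$. Suppose that $|i|\ne|j|$. Taking $(h,k)=(i,j)$ and $v=u-\sigma_i$ in (\ref{rtt}) gives
\[
2\,t_{ij}(u-\sigma_i)t_{ij}(u)=0.
\]
The coefficient of $u^{-2r}$ in $t_{ij}(u-\sigma_i)t_{ij}(u)$ has leading term $(\ee_{ij}t^{r-1})^2$, because the other terms of that degree cancel in pairs. Using this coefficient to lift one repeated pair of factors gives the required lift.
\end{proof}

From now on we identify $\gr Y$ with $U(\g[t])$.

\section{Gauss decomposition and Schur complements}

Let $\mu=(\mu_1,\dots,\mu_n)$ be a composition of $M+N$ with $n\ge2$. It divides $1,\dots,M+N$ into $n$ consecutive \emph{blocks}. The numbers $\mu_1+\dots+\mu_a$ with $1\le a<n$ are the \emph{cuts}. There is a unique factorization
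\[
T(u)=F(u)D(u)E(u)
\]
with $D(u)$ block diagonal, $E(u)$ block upper unitriangular and $F(u)$ block lower unitriangular. We index entries by $1,\dots,M+N$, and denote the coefficient of $u^{-r}$ by a superscript $(r)$.

\begin{definition}
The \emph{parabolic generators} are the $D_{ij}^{(r)}$ with $i,j$ in the same block, and the $E_{ij}^{(r)}$ and $F_{ji}^{(r)}$ with $j$ in the block following that of $i$, for $r\ge1$. We say that $E_{ij}^{(r)}$ and $F_{ji}^{(r)}$ lie \emph{at} the cut separating $i$ from $j$.
\end{definition}

Each generator $X_{ij}^{(r)}$ equals $t_{ij}^{(r)}$ plus products of at least two $t$'s whose superscripts add up to $r$. Hence the two elements have the same leading term in $\gr Y$, and
\[
e_i:=t_{i,i+1}^{(1)},\qquad f_i:=t_{i+1,i}^{(1)}\qquad(1\le i\le\ell)
\]
are parabolic generators. They are an $E$ and an $F$ if $i$ is a cut, and $D$'s otherwise. By uniqueness of the factorization, $\tau$ exchanges $D_{ij}^{(r)}$ with $D_{ji}^{(r)}$ and $E_{ij}^{(r)}$ with $F_{ji}^{(r)}$.

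For a cut $c$, let $T_{\le c}(u)$ be the leading $c\times c$ submatrix of $T(u)$, and let $T_{>c}(u)$ be its Schur complement. The latter is the inverse of the trailing submatrix of $T'(u)$. The Gauss factors of $T_{\le c}$ and $T_{>c}$ are the leading and trailing corners of $F,D,E$.

\begin{lemma}\label{schur}
The matrices $T_{\le c}(u)$ and $T_{>c}(u)$ satisfy (\ref{RTT}), and the entries of one supercommute with those of the other.
\end{lemma}

\begin{proof}
Relation (\ref{RTT}) is equivalent to
\[
T^{\prime[1]}(u)T^{\prime[2]}(v)\,(u-v-P)=(u-v-P)\,T^{\prime[2]}(v)T^{\prime[1]}(u).
\]
Both forms pass to principal submatrices, which gives the first assertion. The second follows from (\ref{inv}).
\end{proof}

If the block of $p$ ends at $c<q$, then $E_{pq}(u)=\sum_{m\le c}T'_{\le c}(u)_{pm}t_{mq}(u)$. So (\ref{levelone}) gives
\begin{equation}\label{higher}
[E_{pq}(u),e_q]=\sigma_qE_{p,q+1}(u).
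\end{equation}

\section{Special cases: two blocks and three blocks}

Over fields, the relations in this section are those of \cite{BK,P1,P2,Hu}. We derive them over $\kk$ by the method of \cite{BK}. For a series $X$ put $\delta X=X(v)-X(u)$.

\begin{proposition}\label{mixed}
Let $i$ lie in block $a$, and let $\min(h,k)$ lie in block $b$. The series of parabolic generators satisfy
\begin{align}
(u-v)[D_{ij}(u),D_{hk}(v)]&=\delta_{ab}\,\sigma_{ijh}\big(D_{hj}(u)D_{ik}(v)-D_{hj}(v)D_{ik}(u)\big),\label{DD}\\
(u-v)[D_{ij}(u),E_{hk}(v)]&=\delta_{hj}\,\sigma_j\sum_pD_{ip}(u)\,\delta E_{pk}-\delta_{a,b+1}\,\sigma_{jhk}D_{ik}(u)\,\delta E_{hj},\label{DE}\\
(u-v)[D_{ij}(u),F_{hk}(v)]&=-\delta_{ik}\,\sigma_{ijh}\sum_p\delta F_{hp}\,D_{pj}(u)+\delta_{a,b+1}\,\sigma_{jhk}\,\delta F_{ik}\,D_{hj}(u),\label{DF}\\
(u-v)[E_{ij}(u),F_{hk}(v)]&=\delta_{ab}\,\sigma_{jhk}\big(D'_{ik}(u)D_{hj}(u)-D'_{ik}(v)D_{hj}(v)\big),\label{EF}
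\end{align}
where $p$ runs over block $a$.
\end{proposition}

\begin{proof}
Relation (\ref{DD}) follows from Lemma~\ref{schur}. Suppose first that $n=2$. Write $G,H$ for the diagonal blocks of $D$, and $E,F$ for the off-diagonal blocks of the other two factors, so that
\[
T=\begin{pmatrix}G&GE\\FG&H+FGE\end{pmatrix},\qquad
T'=\begin{pmatrix}G'+EH'F&-EH'\\-H'F&H'\end{pmatrix}.
\]
Unless an argument is shown, a matrix with superscript $[1]$ is evaluated at $u$, and one with superscript $[2]$ at $v$. Take the blocks $(11,12)$, $(12,22)$, $(11,21)$ and $(21,22)$ of (\ref{inv}). Using $[G^{[1]},H^{\prime[2]}]=0$ and cancelling invertible factors, we get
\begin{align*}
(u-v)[G^{[1]},E^{[2]}]&=G^{[1]}P\,\delta E^{[2]},&
(u-v)[E^{[1]},H^{\prime[2]}]&=-\delta E^{[1]}PH^{\prime[2]},\\
(u-v)[G^{[1]},F^{[2]}]&=-\delta F^{[2]}PG^{[1]},&
(u-v)[F^{[1]},H^{\prime[2]}]&=H^{\prime[2]}P\,\delta F^{[1]}.
\end{align*}
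Multiply the two identities on the right by $H^{[2]}$ on both sides, and then exchange the tensor factors and the variables. By (\ref{dict}), the four identities now give (\ref{DE}) and (\ref{DF}).

The block $(12,21)$ of (\ref{inv}) is
\begin{align*}
-(u-v)[G^{[1]}E^{[1]},H^{\prime[2]}F^{[2]}]
={}&\big(G(u)G'(v)\big)^{[1]}P-\big(H'(v)H(u)\big)^{[2]}P\\
&+G^{[1]}\delta E^{[1]}PH^{\prime[2]}F^{[2]}+H^{\prime[2]}\delta F^{[2]}PG^{[1]}E^{[1]}.
\end{align*}
By the identities for $[E^{[1]},H^{\prime[2]}]$ and $[G^{[1]},F^{[2]}]$, the left side equals $-(u-v)G^{[1]}H^{\prime[2]}[E^{[1]},F^{[2]}]$ plus the last two terms on the right. Hence
\[
(u-v)[E^{[1]},F^{[2]}]=\big(G^{\prime[1]}(u)H^{[2]}(u)-G^{\prime[1]}(v)H^{[2]}(v)\big)P,
\]
which is (\ref{EF}).

For general $n$, Lemma~\ref{schur} transports these relations to any two adjacent blocks. It also gives all the asserted vanishing, except (\ref{EF}) with $|a-b|=1$. For that case we may assume $n=3$. By (\ref{inv}), the entries of the blocks $T_{11},T_{12}$ supercommute with those of the blocks $T'_{32},T'_{33}$ of $T'$. So the entries of $T_{11}^{-1}T_{12}$, which are the $E$'s at the first cut, supercommute with those of $-(T'_{33})^{-1}T'_{32}$, which are the $F$'s at the second cut. The remaining case follows by applying $\tau$.
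\end{proof}

When $\mu=(1,\dots,1)$ we write $d_i(u),e_i(u),f_i(u)$ for $D_{ii}(u),E_{i,i+1}(u),F_{i+1,i}(u)$. Thus $e_i^{(1)}=e_i$. Put
\begin{align*}
S_{ij}&=[e_i,e_j]\quad(j\ge i+2),\qquad\quad C_{ij}=[e_i,[e_i,e_j]]\quad(j=i\pm1),\\
Q_i&=\big[[e_{i-1},e_i],[e_i,e_{i+1}]\big]\quad(1<i<\ell),\\
R_i&=[e_i^{(2)},e_{i+1}]-[e_i,e_{i+1}^{(2)}]-\sigma_{i+1}e_ie_{i+1},\\
\Omega_i(u)&=\sum_{r\ge1}\Omega_i^{(r)}u^{-r}=[e_i,e_i(u)]-\sigma_ie_i(u)^2.
\end{align*}
The expressions $S_{ij}$, $C_{ij}$, $Q_i$ and $\Omega_i^{(1)}=[e_i,e_i]$ are polynomials in the parabolic generators for every $\mu$.

\begin{lemma}\label{vanish}
All of these expressions vanish in $Y$.
\end{lemma}

\begin{proof}
By (\ref{levelone}), the $\sigma_it_{ij}^{(1)}$ satisfy the relations of the matrix units of $\g$. This deals with $S_{ij}$, $C_{ij}$ and $Q_i$. For the other two we may take $i=1$, by Lemma~\ref{schur}. The element $e_1$ supercommutes with $t_{12}(u)$, and $[e_1,t_{11}(u)]=-\sigma_1t_{12}(u)$. As $e_1(u)=t_{11}(u)^{-1}t_{12}(u)$, this gives $\Omega_1(u)=0$. Finally, abbreviate $t_{ij}^{(1)}$ to $t_{ij}$. Then
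\[
e_1^{(2)}=t_{12}^{(2)}-t_{11}t_{12},\qquad e_2^{(2)}=t_{23}^{(2)}-t_{21}t_{13}-t_{22}t_{23},
\]
and (\ref{levelone}) gives
\[
[e_1^{(2)},e_2]=\sigma_2\big(t_{13}^{(2)}-t_{11}t_{13}\big),\qquad
[e_1,e_2^{(2)}]=\sigma_2\big(t_{13}^{(2)}-t_{11}t_{13}-t_{12}t_{23}\big).
\]
Hence $R_1=0$.
\end{proof}

\section{The general case}

Let $\cF_\mu$ be the free $\kk$-algebra on the parabolic generators. The coefficients of $D'(u)$ are regarded as polynomials in the $D$'s, and $\tau$ lifts to $\cF_\mu$ in the evident way. A \emph{relation} is an element of the kernel of $\cF_\mu\to Y$. The \emph{$E$-degree} of an element of $\cF_\mu$ is the largest number of $E$'s in one of its monomials. For a bracket of $e_i$'s, it is the number of factors whose index is a cut.

\begin{definition}\label{list}
The set $\cS_\mu\subset\cF_\mu$ consists of the elements of $E$-degree at least $2$ in the applicable one of the following two lists.
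\begin{itemize}
\item[(I)] If $2\in\kk^\times$: all $S_{ij}$; the $C_{ij}$ with $\alpha_i$ even; the $Q_i$ with $\alpha_i$ odd; the $[e_i,e_i]$ with $\alpha_i$ odd and $i\in\{1,\ell\}$.
\item[(II)] If $2\notin\kk^\times$: all $S_{ij}$; all $Q_i$; and, if $\ell\ge2$, the elements $C_{12}$ and $C_{\ell,\ell-1}$.
\end{itemize}
For two compositions we add further elements to $\cS_\mu$.
\begin{itemize}
\item[(III)] If $\mu=(1,1,1)$, add $R_1$, unless $2\in\kk^\times$ and at least one of $\alpha_1,\alpha_2$ is even.
\item[(IV)] If $\mu=(1,1)$, add $\Omega_1^{(2)}$ when $2\in\kk^\times$ and $\alpha_1$ is even, and add all $\Omega_1^{(r)}$ when $2\notin\kk^\times$.
\end{itemize}
The case $\mu=(1,1)$, $2\notin\kk^\times$ is called \emph{exceptional}. In all other cases $\cS_\mu$ is finite.
\end{definition}

\begin{theorem}\label{main}
For every commutative ring $\kk$, every 01-sequence and every $\mu$, the super Yangian $Y$ is the algebra on the parabolic generators defined by the Levi relations (\ref{DD})--(\ref{DF}) together with
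\begin{align}
[e_i,F_{i+1,i}(u)]&=\sigma_{i+1}\big(1-D'_{ii}(u)D_{i+1,i+1}(u)\big)&&\text{for each cut }i,\label{r1}\\
[e_i,f_j]&=0&&\text{for cuts }i\ne j,\label{r2}\\
\rho=0,\qquad\tau(\rho)&=0&&\text{for each }\rho\in\cS_\mu.\label{r3}
\end{align}
\end{theorem}

\begin{theorem}\label{sharp}
Outside the exceptional case, Theorem~\ref{main} becomes false if one omits any single coefficient of (\ref{r1}), or any single relation in (\ref{r2}) or (\ref{r3}). In the exceptional case, each coefficient of (\ref{r1}) is again necessary, and (\ref{r3}) cannot be replaced by any finite set of relations.
\end{theorem}

The coefficients meant here are those of $u^{-r}$ with $r\ge1$. Call a block \emph{interior} if it is neither the first nor the last.

\begin{theorem}\label{degree}
Let $M+N\ge3$, and let $c(\mu)$ be the least $c$ such that $Y$ is defined by relations of $E$-degree at most $c$ in the parabolic generators.
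\begin{itemize}
\item[(1)] Suppose there are two adjacent interior blocks of size one, and that either their parities differ or $2\notin\kk^\times$. Then $c(\mu)=4$.
\item[(2)] Suppose there is no interior block of size one, or that $\mu=(1,1,1)$, both simple roots are odd and $2\in\kk^\times$. Then $c(\mu)=2$.
\item[(3)] In all other cases $c(\mu)=3$.
\end{itemize}
\end{theorem}

\begin{remark}
The relations (\ref{r3}) take the place of the ten families (7.10), (7.11) and (7.13)--(7.20) of \cite{P1}. For example, take the standard 01-sequence and $\mu=(M,N)$ with $M,N\ge2$. Then $\cS_\mu=\{Q_M\}$ for every $\kk$. Modulo the Levi relations, the only relation imposed among the $E$'s is therefore
\[
[E^{(1)}_{M-1,M+1},E^{(1)}_{M,M+2}]=0.
\]
\end{remark}

Let $\widehat Y_\mu$ be the algebra presented in Theorem~\ref{main}. Relations (\ref{r1}) and (\ref{r2}) are contained in the coefficient of $u^0$ in (\ref{EF}). So Proposition~\ref{mixed} and Lemma~\ref{vanish} give a homomorphism
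\[
\Gamma:\widehat Y_\mu\longrightarrow Y.
\]
Filter $\widehat Y_\mu$ by giving degree $r-1$ to each generator with superscript $(r)$. The leading terms of the parabolic generators generate $U(\g[t])$, so $\gr\Gamma$ and $\Gamma$ are onto. To prove Theorem~\ref{main} it remains to show that $\gr\Gamma$ is injective.

\section{Injectivity of $\Gamma$}

In the next two lemmas, $x_{i,r}$ and $z_{p,r}$, for $1\le i\le\ell$, $1\le p\le\ell+1$ and $r\ge0$, are elements of an associative $\kk$-superalgebra. The $z_{p,r}$ are even, $x_{i,r}$ has the parity of $\alpha_i$, and
\begin{equation}\label{zx}
[z_{p,r},z_{q,s}]=0,\qquad[z_{p,r},x_{i,s}]=(\delta_{p,i}-\delta_{p,i+1})\,x_{i,r+s}.
\end{equation}
We write $x_i=x_{i,0}$ and consider the following conditions.
\begin{itemize}
\item[(a)$_{ij}$] $[x_i,x_j]=0$, where $|i-j|\ge2$.
\item[(b)$_i$] $[x_i,x_{i,r}]=0$ for all $r$.
\item[(c)$_{ij}$] $[x_{i,1},x_j]=[x_i,x_{j,1}]$, where $|i-j|=1$. This condition is symmetric in $i$ and $j$.
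\item[(d)$_{ij}$] $[x_i,[x_i,x_j]]=0$, where $|i-j|=1$.
\item[(e)$_i$] $\big[[x_{i-1},x_i],[x_i,x_{i+1}]\big]=0$, where $1<i<\ell$.
\end{itemize}

\begin{lemma}\label{span}
If (a)--(e) hold for all indices, then the Lie superalgebra generated by the $x_{i,r}$ is spanned by the elements
\[
x_{pq,r}=[\cdots[[x_{p,r},x_{p+1}],x_{p+2}],\dots,x_{q-1}]\qquad(1\le p<q\le\ell+1,\ r\ge0).
\]
\end{lemma}

\begin{proof}
If $i\ne j$ and $p\in\{i,i+1\}\setminus\{j,j+1\}$, then $\ad z_{p,r}$ kills every $x_{j,s}$ and sends $x_{i,s}$ to $\pm x_{i,r+s}$. Apply such operators to (a), (c) and (d), and apply $\ad z_{i,s}$ to (b). We find that $[x_{i,r},x_{j,s}]=0$ if $|i-j|\ne1$. For $|i-j|=1$ we find that $[x_{i,r},x_{j,s}]$ depends only on $r+s$, and that $[x_i,[x_i,x_{j,m}]]=0$. Consequently
\begin{equation}\label{cubic}
[x_{i,r},[x_{i,s},x_{j,m}]]=[x_{i,r},[x_i,x_{j,s+m}]]=\pm[x_i,[x_i,x_{j,r+s+m}]]=0.
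\end{equation}

By the Jacobi identity, a bracket of $x_{p,r_p},\dots,x_{q-1,r_{q-1}}$, taken in this order, does not depend on the position of the parentheses. It therefore equals $x_{pq,r}$ with $r=r_p+\dots+r_{q-1}$. So $[x_{pq,r},x_{i,s}]$ lies in the asserted span if $i<p$ or $i\ge q$.

We show that this bracket is zero if $p\le i<q$. The element $x_{pq,r}$ arises from a bracket $w$ on the indices $\{i-1,i,i+1\}\cap[p,q-1]$ by bracketing with elements $x_j$, $|j-i|\ge2$. These supercommute with $x_{i,s}$, so it is enough to show that $[w,x_{i,s}]=0$. If $w$ has one or two factors this has been proved. If $w=[x_{i-1,r},[x_i,x_{i+1}]]$, then (\ref{cubic}) gives
\[
[w,x_{i,s}]=\pm\big[[x_{i-1,r},x_{i,s}],[x_i,x_{i+1}]\big]=\pm\big[[x_{i-1,r+s},x_i],[x_i,x_{i+1}]\big].
\]
This is zero, as we see by applying $\ad z_{i-1,r+s}$ to (e)$_i$.
\end{proof}

\begin{lemma}\label{descent}
Suppose there are also elements $y_{i,r}$, of the parity of $\alpha_i$, with
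\begin{equation}\label{xy}
[x_{i,r},y_{j,s}]=\delta_{ij}h_{i,r+s},\qquad\text{where }h_{i,r}=z_{i,r}-\sigma_i\sigma_{i+1}z_{i+1,r}.
\end{equation}
Then the following hold for $j=i\pm1$.
\begin{itemize}
\item[(1)] (d)$_{ij}$ implies (b)$_i$.
\item[(2)] (e)$_i$ implies (c)$_{ij}$ and (d)$_{ij}$.
\item[(3)] If $2\in\kk^\times$ and $\alpha_i$ is even, then (d)$_{ij}$ implies (c)$_{ij}$. Moreover, (d)$_{i,i-1}$, (d)$_{i,i+1}$ and (a)$_{i-1,i+1}$ together imply (e)$_i$.
\item[(4)] If $2\in\kk^\times$ and $\alpha_i$ is odd, then $[x_i,x_i]=0$ implies (d)$_{ij}$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $\kappa=\sigma_i\sigma_{i+1}$. Then $[h_{i,r},x_{i,s}]=(1+\kappa)x_{i,r+s}$ and $[h_{i,r},x_{j,s}]=c\,x_{j,r+s}$, where $c=-1$ for $j=i-1$ and $c=-\kappa$ for $j=i+1$. In both cases $1+\kappa+\kappa c=-c$.

(1) The operator $\ad y_{j,r}$ sends $[x_i,[x_i,x_j]]$ to $\pm[x_i,x_{i,r}]$.

(2) Applying $\ad y_{2i-j,r}$ to (e)$_i$ gives $[x_{i,r},[x_i,x_j]]=0$. For $r=0$ this is (d)$_{ij}$. Take $r=1$ and apply $\ad y_{i,0}$. The result is
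\[
0=[h_{i,1},[x_i,x_j]]+\kappa[x_{i,1},[h_{i,0},x_j]]=(1+\kappa+\kappa c)[x_{i,1},x_j]+c[x_i,x_{j,1}],
\]
which is (c)$_{ij}$.

(3) Applying $\ad y_{i,1}$ to (d)$_{ij}$ gives
\[
0=[h_{i,1},[x_i,x_j]]+[x_i,[h_{i,1},x_j]]=2[x_{i,1},x_j]-2[x_i,x_{j,1}].
\]
Applying $(\ad x_i)^2$ to (a)$_{i-1,i+1}$ gives $2\big[[x_i,x_{i-1}],[x_i,x_{i+1}]\big]=0$.

(4) We have $2[x_i,[x_i,x_j]]=[[x_i,x_i],x_j]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
For $i,j$ in the same block or in adjacent blocks, let $X_{ij,r}\in\gr_r\widehat Y_\mu$ be $\sigma_i$ times the class of the generator with subscript $ij$ and superscript $(r+1)$. These elements generate $\gr\widehat Y_\mu$. Their images $\ee_{ij}t^r$ under $\gr\Gamma$ are linearly independent, by Proposition~\ref{pbw}.

After division by $u-v$, a Levi relation expresses the bracket of two generators with superscripts $(r)$ and $(s)$ as a sum of products whose superscripts add up to $r+s-1$. Only the linear terms survive in $\gr\widehat Y_\mu$. So if $i,j$ lie in one block, $[X_{ij,r},X_{hk,s}]$ is a linear combination of the $X$'s. Applying $\gr\Gamma$, we conclude:
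\begin{equation}\label{levi}
\text{if $i,j$ lie in one block, then $[X_{ij,r},X_{hk,s}]$ is given by the same formula as in $\g[t]$.}
\end{equation}

Put $x_{i,r}=X_{i\,i+1,r}$, $y_{i,r}=X_{i+1\,i,r}$ and $z_{p,r}=X_{pp,r}$. By (\ref{levi}), the Lie superalgebra $\mathfrak L$ that they generate contains every $X_{ij,r}$. Also (\ref{zx}) holds, as does its counterpart for the $y$'s with the opposite sign. Relation (\ref{xy}) follows from (\ref{levi}) unless $i$ and $j$ are both cuts. For distinct cuts it follows from (\ref{r2}) by applying two operators $\ad z_{p,r}$, as in the proof of Lemma~\ref{span}. For a cut $i=j$, relation (\ref{r1}) gives $[x_i,y_{i,s}]=h_{i,s}$. Applying $\ad z_{i,r}$ then gives $[x_{i,r},y_{i,s}]=[x_i,y_{i,r+s}]$.

\medskip\noindent\textbf{Claim.} Conditions (a)--(e) hold for all indices.
\medskip

Every element of the applicable list (I) or (II) vanishes when the $e_i$ are replaced by the $x_i$. This follows from (\ref{r3}) if its $E$-degree is at least $2$, and from (\ref{levi}) otherwise. In particular (a) holds.

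Let $\ell\ge2$. In case (II), condition (e) is on the list, and (d)$_{ij}$ is either on the list or follows from Lemma~\ref{descent}(2). In case (I), condition (d)$_{ij}$ is on the list if $\alpha_i$ is even, and follows from Lemma~\ref{descent}(2) or (4) if $\alpha_i$ is odd. Then (e)$_i$ is on the list if $\alpha_i$ is odd, and follows from Lemma~\ref{descent}(3) if $\alpha_i$ is even. In both cases Lemma~\ref{descent}(1) gives (b). If $\ell\ge3$, one of any two adjacent indices lies strictly between $1$ and $\ell$, so Lemma~\ref{descent}(2) gives (c). If $\ell=2$ and $\mu\ne(1,1,1)$, then (c) follows from (\ref{levi}). If $\mu=(1,1,1)$, it follows from Lemma~\ref{descent}(3) or from the leading term of $R_1$.

Let $\ell=1$, so that only (b) is at issue. In the exceptional case, (b) is given by the leading terms of the $\Omega_1^{(r)}$. Otherwise $2\in\kk^\times$. Consider the set of polynomials $\sum c_{rs}\xi^r\eta^s$ with $\sum c_{rs}[x_{1,r},x_{1,s}]=0$. By (\ref{zx}) it is stable under multiplication by $\xi+\eta$ and $\xi^2+\eta^2$, hence by all symmetric polynomials. It contains $1$ and $\xi-\eta$, one by the super skew-symmetry of the bracket and the other by (\ref{r3}). So it is all of $\kk[\xi,\eta]$, and the claim is proved.

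The hypotheses used are unchanged if we exchange $x$ with $y$ and reverse all products. So Lemma~\ref{span} applies to the $x$'s and, in the same way, to the $y$'s. By (\ref{zx}), (\ref{xy}) and induction on the length of brackets, $\mathfrak L$ is the sum of the Lie superalgebra generated by the $x$'s, the one generated by the $y$'s, and the span of the $z$'s. Thus $\mathfrak L$ has a spanning set which $\gr\Gamma$ maps, up to signs, bijectively onto the standard basis of $\g[t]$. Hence $\gr\Gamma$ restricts to an isomorphism $\mathfrak L\to\g[t]$.

Its inverse extends to a homomorphism $U(\g[t])\to\gr\widehat Y_\mu$. This homomorphism is onto, and its composite with $\gr\Gamma$ is the identity of $U(\g[t])$. Therefore $\gr\Gamma$ is injective, and so is $\Gamma$.
\end{proof}

\section{Necessity of the $E$--$F$ relations}

Choose a maximal ideal of $\kk$, containing $2$ if $2\notin\kk^\times$, and let $K$ be the residue field. Definition~\ref{list} gives the same list over $\kk$ and over $K$, and any presentation over $\kk$ specializes to one over $K$. So in proving Theorem~\ref{sharp} and the lower bounds in Theorem~\ref{degree} we may assume that $\kk=K$. If $K$ has characteristic $2$, parities play no role, and we take all indices to be even.

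\begin{proposition}\label{efnec}
No coefficient of (\ref{r1}) and no relation (\ref{r2}) follows from the other relations of Theorem~\ref{main}.
\end{proposition}

\begin{proof}
Fix a cut $i$ and $r\ge1$. Send all $E$'s and $F$'s to zero, and send $D(u)$ to the diagonal matrix with entries $1$ in positions $p\le i$ and $1+u^{-r}$ in positions $p>i$. All relations hold except the coefficient of $u^{-r}$ in (\ref{r1}) at $i$.

Now fix distinct cuts $i,j$. We use the coproduct $t_{pq}(u)\mapsto\sum_mt_{pm}(u)\otimes t_{mq}(u)$, and we regard $\g$-modules as $Y$-modules through $t_{pq}(u)\mapsto\delta_{pq}+\sigma_p\ee_{pq}u^{-1}$. Both maps are homomorphisms by (\ref{RTT}).

Let $Z=U(\g)z$ be induced from the trivial module of the subalgebra spanned by all $\ee_{pq}$ except those with $p\le i<q$. Grade $Z$ by the coefficient of $\alpha_i$. Its degrees are nonnegative, and its degree zero part $Kz$ maps isomorphically onto the trivial quotient $K$. So an element of $Y$ whose weight has $\alpha_i$-coefficient at most $0$ acts on $z$ by the same scalar as on $K$. Define $Z^-=U(\g)z^-$ in the same way, omitting the $\ee_{pq}$ with $q\le j<p$. By the PBW theorem, $e_iz\ne0$ and $f_jz^-\ne0$.

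The map $\theta:K\to Z^-$, $1\mapsto z^-$, commutes with all parabolic generators except the $F$'s at $j$. By the coproduct formula, the map $\theta':Z^-\to Z^-\otimes Z$, $w\mapsto w\otimes z$, commutes with the entries of the first $i$ columns of $T(u)$ and of the last $M+N-i$ rows of $T'(u)$. The former determine $T_{\le i}(u)$ and the $F$'s at $i$, and the latter determine $T_{>i}(u)$. So $\theta'$ commutes with all parabolic generators except the $E$'s at $i$.

Extend $\theta$ and $\theta'$ by zero to $K\oplus Z^-\oplus(Z^-\otimes Z)$. Modify the action on this space by conjugating the $F$'s at $j$ by $1+\theta$ and the $E$'s at $i$ by $1+\theta'$. A relation which does not involve both kinds of generators still holds, because on its generators the modification is a single conjugation. The only relation of Theorem~\ref{main} involving both kinds is $[e_i,f_j]=0$. In the modified action, the component of $[e_i,f_j]\cdot1$ in $Z^-\otimes Z$ is
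\[
(\theta'e_i-e_i\theta')(\theta f_j-f_j\theta)\cdot1=\pm f_jz^-\otimes e_iz\ne0.\qedhere
\]
\end{proof}

\section{Necessity of the Serre relations}

We continue to work over $K$. Let $A$ be the algebra on generators $d_p^{(r)},e_i^{(r)},f_i^{(r)}$ in which the $d$'s commute and (\ref{DE})--(\ref{EF}) hold for the composition $(1,\dots,1)$. It maps to $Y$, it is graded by weights, and it carries $\tau$. Let $A^0$ be the subalgebra generated by the $d$'s, let $B$ be generated by the $d$'s and $e$'s, and put $B^-=\tau(B)$.

For a polynomial $g=\sum c_r\xi^r$ write $e_i[g]=\sum c_re_i^{(r+1)}$, and similarly $f_i[g]$. Expanding in powers of $u^{-1}$, relations (\ref{DE}) and (\ref{DF}) become
\begin{equation}\label{phi}
e_i[g]\,d_p(u)=d_p(u)\,e_i[g\varphi_{pi}],\qquad d_p(u)f_i[g]=f_i[g\varphi_{pi}]\,d_p(u),
\end{equation}
where
\[
\varphi_{pi}(u,\xi)=1-\frac{\sigma_p(\delta_{p,i}-\delta_{p,i+1})}{u-\xi}.
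\]
With $h_i(u)=d_i(u)^{-1}d_{i+1}(u)$, relation (\ref{EF}) gives
\begin{equation}\label{efh}
[e_i,f_j(u)]=\delta_{ij}\,\sigma_{i+1}\big(1-h_i(u)\big).
\end{equation}

\begin{lemma}\label{diamond}
The products (word in the $f$'s)(ordered monomial in the $d$'s)(word in the $e$'s) form a basis of $A$. In particular $A=B^-\otimes_{A^0}B$.
\end{lemma}

\begin{proof}
Order words first by the sum of the superscripts and then lexicographically, with $f<d<e$. The relations rewrite the products $ed$, $df$, $ef$ and misordered products $dd$ in terms of smaller words. By the diamond lemma \cite{Be}, the irreducible words form a basis provided that the overlaps $ddd$, $edd$, $ddf$, $edf$ are resolvable. Two complete reductions of an overlap have the same image in $Y$, and they are combinations of irreducible words with at most one $e$ and at most one $f$. Such words are linearly independent in $Y$ by Proposition~\ref{pbw}. So the two reductions coincide.
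\end{proof}

Let $J=\bigoplus_\gamma J_\gamma$ be the kernel of $B\to Y$, decomposed by weights.

\begin{lemma}\label{borel}
The ideal $J$ of $B$ is generated by the elements $S_{ij}$, $C_{ij}$, $Q_i$, $R_i$, $\Omega_i^{(r)}$. In particular $J_\gamma=0$ if $\gamma$ has height less than $2$. There is a subset $\mathcal M\subset B^-$, containing $1$ and all $f_i^{(r)}$, which gives a basis both of the right $A^0$-module $B^-/\tau(J)$ and of the right $B/J$-module $Y$.
\end{lemma}

\begin{proof}
Let $J'\subset J$ be the ideal generated by the listed elements. Their leading terms give conditions (a)--(e) in $\gr(B/J')$. Let $\mathfrak b\subset\g$ be the upper triangular subalgebra. As at the end of Section 6, Lemma~\ref{span} yields a surjection $U(\mathfrak b[t])\to\gr(B/J')$ whose composite with $\gr(B/J')\to U(\g[t])$ is the inclusion. Hence $J'=J$ and $\gr(B/J)=U(\mathfrak b[t])$. Applying $\tau$ gives the corresponding statement for $B^-$. Now take for $\mathcal M$ lifts of a PBW basis of $U(\mathfrak n^-[t])$, where $\mathfrak n^-$ is the strictly lower triangular subalgebra.
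\end{proof}

Call a weight-graded ideal $I\subset J$ of $B$ \emph{stable} if it has a generating set $\mathcal X$ with $xf_j^{(r)}\in B^-I$ for all $x\in\mathcal X$ and all $j,r$.

\begin{lemma}\label{stable}
\begin{itemize}
\item[(1)] We have $J_\gamma f_j^{(r)}\subset B^-J_\gamma+J_{\gamma-\alpha_j}$.
\item[(2)] If $I$ is stable, then $\tau(J)B+B^-I$ is a two-sided ideal of $A$, and the quotient is
\[
A_I=\bigoplus_{m\in\mathcal M}m\otimes B/I.
\]
\end{itemize}
\end{lemma}

\begin{proof}
(1) For $x\in B_\gamma$, the relations of $A$ give $xf_j^{(r)}=\sum_sf_j^{(s)}b_s+b$ with $b_s\in B_\gamma$ and $b\in B_{\gamma-\alpha_j}$. If $x\in J$, then $b_s,b\in J$ by the last assertion of Lemma~\ref{borel}.

(2) The space $B^-I=AI$ is a left ideal and a right $B$-module. Since $Bf_j^{(r)}\subset\sum_sf_j^{(s)}B+B$, stability shows that it is closed under right multiplication by the $f$'s. So it is a two-sided ideal. By (1) this applies to $I=J$, and hence $\tau(J)B=\tau(B^-J)$ is a two-sided ideal too. By Lemma~\ref{diamond}, the quotient by the sum is $(B^-/\tau(J))\otimes_{A^0}(B/I)$.
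\end{proof}

To a sequence $(i_1,\xi_1),\dots,(i_m,\xi_m)$, with $1\le i_k\le\ell$ and $\xi_k\in K$, we attach a \emph{path module} with basis $w_0,\dots,w_m$. All $e$'s kill $w_m$, and
\[
e_i[g]\,w_{k-1}=\delta_{i,i_k}\,g(\xi_k)\,w_k,\qquad d_p(u)\,w_k=\prod_{l\le k}\varphi_{p,i_l}(u,\xi_l)^{-1}\,w_k.
\]
This is a $B$-module by (\ref{phi}) and Lemma~\ref{diamond}. Call it \emph{adapted} if each step $k\to k+1$ is of one of the following three types:
\begin{itemize}
\item $i_{k+1}=i_k+1$ and $\xi_{k+1}=\xi_k$;
\item $i_{k+1}=i_k-1$ and $\xi_{k+1}=\xi_k+\sigma_{i_k}$;
\item $i_{k+1}=i_k$, the root $\alpha_{i_k}$ is even, and $\xi_{k+1}=\xi_k-\sigma_{i_k}$.
\end{itemize}
In these three cases $R_{i_k}$, $R_{i_k-1}$ and $\Omega_{i_k}(u)$, respectively, send $w_{k-1}$ to $w_{k+1}$ multiplied by
\[
\pm(\xi_{k+1}-\xi_k),\qquad\xi_{k+1}-\xi_k-\sigma_{i_k},\qquad\frac{\xi_k-\xi_{k+1}-\sigma_{i_k}}{(u-\xi_k)(u-\xi_{k+1})}.
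\]
Thus all $S_{ij}$, $R_i$ and $\Omega_i^{(r)}$ annihilate an adapted path module.

In the next proposition the members of $\cS_\mu$ are read as elements of $J$.

\begin{proposition}\label{separate}
Assume that we are not in the exceptional case, and let $\rho\in\cS_\mu$ have weight $\beta$. There is a stable ideal $I$ which contains $\cS_\mu\setminus\{\rho\}$ and all $J_\gamma$ with $\gamma\not\ge\beta$, but does not contain $\rho$.
\end{proposition}

\begin{proof}
Let $I_0$ be generated by the $J_\gamma$ with $\gamma\not\ge\beta$. It is stable by Lemma~\ref{stable}(1). Its part of weight $\beta$ lies in the ideal generated by those elements in Lemma~\ref{borel} whose weights are strictly less than $\beta$.

We first check that $\rho\notin I_0$. If $\beta$ has height $2$, then $(I_0)_\beta=0$, while $\rho\ne0$ by Lemma~\ref{diamond}. If $\rho=C_{ij}$, then $\alpha_i$ is even. An adapted path module with indices $(j,i,i)$ is killed by $(I_0)_\beta$, and $\rho w_0=w_3$. If $\rho=Q_i$, then $\alpha_i$ is odd or the characteristic is $2$, so that $C_{i,i\pm1}=[e_i^2,e_{i\pm1}]$. These two elements annihilate an adapted path module with indices $(i,i-1,i,i+1)$, since $e_i^2$ does. Hence $(I_0)_\beta$ annihilates it, whereas $\rho w_0=\pm w_4$.

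So $I=I_0$ works unless another member of $\cS_\mu$ has weight at least $\beta$. By inspection of Definition~\ref{list}, this happens only in the two cases below. In both, the relevant indices $i$ satisfy $\sigma_{i+1}=-\sigma_i$ in $K$. Then $\varphi_{ii}=\varphi_{i+1,i}$, so $h_i(u)$ commutes with all $e_i^{(r)}$ and $f_i^{(r)}$.

\begin{description}
\item[Case 1.] The characteristic is $2$, $\mu=(1,1,1)$ and $\rho=R_1$.

Let $I$ be generated by $I_0$, $C_{12}$ and $C_{21}$. By (\ref{efh}), $e_i^2$ commutes with $f_i^{(r)}$, and hence so does $C_{ij}=[e_i^2,e_j]$. Moreover $[C_{ij},f_j^{(r)}]\in J_{2\alpha_i}\subset I_0$. So $I$ is stable, and $I_\beta=0$.

\item[Case 2.] $\rho=S_{i-1,i+1}$ and $Q_i\in\cS_\mu$.

Put $a(u)=[e_{i-1},h_i(u)]$ and $b(u)=[h_i(u),e_{i+1}]$. By (\ref{efh}),
\begin{align*}
Q(u):=[Q_i,f_i(u)]&=\pm\big[a(u),[e_i,e_{i+1}]\big]\pm\big[[e_{i-1},e_i],b(u)\big],\\
Q(u,v):=[Q(u),f_i(v)]&=\pm\big([a(u),b(v)]-[a(v),b(u)]\big).
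\end{align*}
The relative sign in the second line holds because $f_i(u)$ is odd, or else the characteristic is $2$. Let $I\subset J$ be generated by $I_0$, $Q_i$ and the coefficients of $Q(u)$ and $Q(u,v)$.

The stability condition for the $f_i^{(r)}$ holds by construction, as $Q(u,v)$ supercommutes with them. For $j\ne i$ we have $h_i(u)f_j[g]=f_j[g\psi]h_i(u)$ with $\psi=\varphi_{i+1,j}/\varphi_{ij}$. Each monomial of $Q(u)$ contains $h_i(u)$ exactly once. So moving $f_j[g]$ to the left gives
\[
Q(u)f_j[g]=\pm f_j[g\psi]\,Q(u)+c(u),
\]
where the coefficients of $c(u)$ lie in $B$, and therefore in $J$. They vanish unless $j=i\pm1$, and in that case their weight does not involve $\alpha_j$. So they lie in $I_0$. The same argument applies to $Q_i$ and to $Q(u,v)$. Hence $I$ is stable.

Consider the path module of $(i+1,0),(i-1,0)$. The eigenvalues of $h_i(u)$ on $w_0,w_1,w_2$ are
\[
1,\qquad\lambda(u)=(1-\sigma_{i+1}u^{-1})^{-1},\qquad\lambda(u)(1+\sigma_iu^{-1})=1.
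\]
Therefore $[a(u),b(v)]w_0=(\lambda(u)-1)(\lambda(v)-1)w_2$. This is symmetric in $u$ and $v$, so $Q(u,v)$ acts as zero. The other generators of $I$ act as zero because of their weights. Since $\rho w_0=w_2$, we have $\rho\notin I$.\qedhere
\end{description}
\end{proof}

We now return to the parabolic generators of shape $\mu$.

\begin{proposition}\label{lift}
Assume that we are not in the exceptional case, and let $\rho\in\cS_\mu$ have $E$-degree $c$. There is an algebra homomorphism $\pi$ defined on $\cF_\mu$ with $\pi(\rho)\ne0$, which kills $\cS_\mu\setminus\{\rho\}$ and every relation of $E$-degree less than $c$.
\end{proposition}

\begin{proof}
Take $I$ from Proposition~\ref{separate}. For a weight $\gamma$, let $\deg_\mu\gamma$ be the sum of its coefficients at the cuts. Thus $\deg_\mu\beta=c\ge2$. Let $A_I^{\le k}$ be the image in $A_I$ of $\sum_{\deg_\mu\gamma\le k}B^-B_\gamma$. Since $B_\gamma B^-\subset\sum_{\gamma'\le\gamma}B^-B_{\gamma'}$, these subspaces form an algebra filtration. We have $I_\gamma=J_\gamma$ whenever $\deg_\mu\gamma<c$. So Lemmas~\ref{borel} and \ref{stable} show that
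\begin{equation}\label{inj}
A_I^{\le c-1}\longrightarrow Y\quad\text{is injective.}
\end{equation}

Let $T=\mathbf f\,\mathbf d\,\mathbf e$ be the Gauss decomposition of shape $(1,\dots,1)$. Let $\mathbf f_0$ and $\mathbf e_0$ be the $\mu$-block diagonal parts of $\mathbf f$ and $\mathbf e$. The factors of shape $\mu$ are then
\[
F=\mathbf f\,\mathbf f_0^{-1},\qquad D=\mathbf f_0\,\mathbf d\,\mathbf e_0,\qquad E=\mathbf e_0^{-1}\mathbf e.
\]
By (\ref{higher}), the coefficients of $\mathbf e_{pq}$ come from $B_{\alpha_p+\dots+\alpha_{q-1}}$. Applying $\tau$, those of $\mathbf f$ come from $B^-$. Hence the parabolic $D$'s and $F$'s lift to $A_I^{\le0}$, and the parabolic $E$'s lift to $A_I^{\le1}$. The lifts are unique by (\ref{inj}), and they define $\pi:\cF_\mu\to A_I$.

A relation of $E$-degree less than $c$ is mapped into $A_I^{\le c-1}$, so it is killed by (\ref{inj}). By uniqueness of lifts, $\pi$ sends each member of $\cS_\mu$ to the class in $B/I\subset A_I$ of the element of the same name. Now apply Proposition~\ref{separate}.
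\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
Proposition~\ref{efnec} deals with (\ref{r1}) and (\ref{r2}). Suppose that we are not in the exceptional case, and let $\rho\in\cS_\mu$. Every relation of Theorem~\ref{main} outside $\cS_\mu$ has $E$-degree at most $1$. So the map $\pi$ of Proposition~\ref{lift} kills all relations of the theorem except $\rho$. Similarly, the image under $\tau$ of any relation of the theorem outside $\tau(\cS_\mu)$ is a relation of $E$-degree at most $1$. So the anti-homomorphism $\pi\circ\tau$ kills all of them except $\tau(\rho)$.

Now consider the exceptional case, in which $K$ has characteristic $2$. Suppose that finitely many relations could replace (\ref{r3}). Then $\ker(A\to Y)$ is a finitely generated ideal. By Theorem~\ref{main} it is generated by the $\Omega_1^{(r)}$ and $\tau(\Omega_1^{(r)})$ with $r\le r_0$, for some $r_0$. Let $I\subset B$ be generated by these $\Omega_1^{(r)}$. It is stable, because $[\Omega_1^{(r)},f_1^{(s)}]\in J_{\alpha_1}=0$. Thus $A_I=Y$, and $I=J$ by Lemma~\ref{stable}.

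Identify $B_{2\alpha_1}$ with $A^0\otimes K[\xi,\eta]$ by $e_1^{(r+1)}e_1^{(s+1)}\mapsto\xi^r\eta^s$, and put $g=\eta-\xi-1$. Then
\[
\Omega_1(u)=\frac{g}{(u-\xi)(u-\eta)}.
\]
By (\ref{phi}), moving $d_p(u)$ to the left across a polynomial multiplies that polynomial by $\varphi_{p1}(u,\xi)\varphi_{p1}(u,\eta)$. In characteristic $2$ this factor is congruent to $1$ modulo $g$. Apply the augmentation $A^0\to K$ and reduce modulo $g^2$. The image of $I_{2\alpha_1}$ in $(g)/(g^2)\cong K[\xi]$ is then spanned by the images of the $\Omega_1^{(r)}$ with $r\le r_0$, so it has finite dimension. But $\Omega_1^{(r+1)}\in J$ maps to $(\xi+1)^r-\xi^r$, which has degree $r-1$ for every odd $r$. This contradicts $I=J$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{degree}]
By Theorem~\ref{main} and Proposition~\ref{lift}, $c(\mu)$ is the largest $E$-degree of a member of $\cS_\mu$. This set is nonempty, since each cut $i$ contributes one of $C_{ij}$, $Q_i$, $[e_i,e_i]$. A member of $E$-degree $4$ is a $Q_i$ for which $i-1,i,i+1$ are cuts, and such a member exists precisely in case (1). A member of $E$-degree at least $3$ involves two consecutive cuts, that is, an interior block of size one. Conversely, let $i$ and $i+1$ be cuts. Then $\cS_\mu$ contains one of $C_{i,i+1}$, $C_{i+1,i}$, $Q_i$, $Q_{i+1}$, unless $\ell=2$, both simple roots are odd and $2\in\kk^\times$. Each of these four elements has $E$-degree at least $3$. In the excluded case all members of $\cS_\mu$ have $E$-degree $2$.
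\end{proof}

\end{document}
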